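\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{}
\numberwithin{equation}{section}
\newcommand{\frm}{{\mathfrak m}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cx}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}

\begin{document}
\title[The least multiplicity of Buchsbaum Stanley--Reisner rings]
{The least multiplicity of Buchsbaum Stanley--Reisner rings of large codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terai and Yoshida bounded the multiplicity of a Buchsbaum Stanley--Reisner ring
from below in terms of its codimension $c$, dimension $d$ and initial degree $q$.
They also conjectured which values the homology of such a ring can take when the
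resolution is linear. We prove their conjecture for all $2\le q\le d$ and all
sufficiently large $c$, over every field. This determines the least multiplicity
exactly. In particular, for large $c$, rings with minimal multiplicity of type $q$
exist if and only if $\binom{d}{q-1}$ divides $\binom{c+q-2}{q-1}$.
\end{abstract}
\maketitle

\section*{Introduction}

Let $k$ be a field and $\Delta$ a simplicial complex. The \textit{Stanley--Reisner
ring} $A=k[\Delta]$ is the quotient of the polynomial ring on the vertices by the
monomials of the non-faces. Suppose that $A$ is Buchsbaum of codimension $c\ge1$,
dimension $d$ and initial degree $q$, where $2\le q\le d$. The main theorem of Terai
and Yoshida \cite[Theorem 4.3]{TY} says that
\[
 e(A)\ge\frac{c+d}{d}\binom{c+q-2}{q-2},
\]
and that equality forces a $q$-linear resolution. In the case of equality, $A$ has
\textit{minimal multiplicity of type $q$}. For a $q$-linear $A$ they also proved that
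$h=\dim_kH^{q-1}_\frm(A)$ satisfies
\[
 0\le h\le h_{c,d,q}:=\binom{c+q-2}{q-1}\Big/\binom{d}{q-1},
\]
and they conjectured that every integer in this range occurs
\cite[Conjecture 2.9]{TY}.

The inequalities are now well understood. Goto and Yoshida \cite{GY} gave a
multiplicity bound for all homogeneous Buchsbaum algebras, and the socle theorem of
Novik and Swartz \cite{NS} bounds $h$ without assuming linearity. Existence is the
harder question. The conjecture is proved in \cite{TY} when $q=2$, when $d\le3$, and
when $h_{c,d,q}=1$. Further extremal examples, in special codimensions, come from
Bruns--Hibi \cite{BH} for $q=d$ and from Datta--Singh \cite{DS} for $q=3$. For $q=d$,
Abu-Fraiha and Meshulam \cite{AM} showed that $h_{c,d,d}$ is attained asymptotically,
and attained infinitely often if $d\le4$. They conjectured that it is attained for
large $c$ whenever it is an integer.

This paper has two aims:
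\begin{description}
\item[(I)] to prove the conjecture of Terai and Yoshida in large codimension, for
every pair $(d,q)$;
\item[(II)] to replace their multiplicity bound, in the same range, by the exact
minimum.
\end{description}

\medskip\noindent\textbf{Theorem \ref{Main}.}
\textit{Let $2\le q\le d$ and $c\ge c_0(d)$. For every integer $0\le h\le h_{c,d,q}$
there is a complex $\Delta$ such that, over every field, $k[\Delta]$ is Buchsbaum of
dimension $d$ and codimension $c$, has $q$-linear resolution, and satisfies
$\dim_kH_\frm^{q-1}(k[\Delta])=h$.}

\medskip\noindent\textbf{Corollary \ref{Min}.}
\textit{For $c\ge c_0(d)$, the least multiplicity of a Buchsbaum Stanley--Reisner ring
with invariants $c,d,q$ is}
\[
 \frac{c+d}{d}\binom{c+q-2}{q-2}
 +\bigl(h_{c,d,q}-\lfloor h_{c,d,q}\rfloor\bigr)\binom{d-1}{q-1}.
\]

We do not compute $c_0(d)$, and we make no existence claim for smaller $c$. Among
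manifolds, some small extremal parameters are known to be impossible \cite{Si}.

The paper is organized as follows. Section 1 fixes notation and deduces the lower
bound in Corollary \ref{Min} from \cite{NS}. In Section 2 we introduce
\textit{handles}. Attaching a handle of the top order preserves the Buchsbaum
property, adds $\binom d{q-1}$ faces of cardinality $q-1$, and raises $h$ by one.
Thus we must pack the sets of cardinality $q-1$ by handles. The difficulty is that a
handle can be attached only if its boundary is already present. In Section 3 we build
a base complex, and in Section 4 we create the required boundaries from it, using
nothing but handles. Section 5 gives an approximate packing. In Section 6 we make it
exact by exchanging single faces between handles.

The handles are modelled on Walkup's handle additions \cite{Wa}. The last step
follows the idea of the absorbing method, as in \cite{RRS,Ke}, although no theorem on
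designs is used.

\section{Preliminaries}

\begin{nota}[\textbf{Notation}]
Put
\[
 r=q-1,\qquad m=d-r+1\ge2,\qquad n=c+d,\qquad b=\binom dr .
\]
A $j$-set is a set of $j$ vertices. We write $G+x$ and $G-x$ for adding and deleting
an element, and $K_{\le t}$ for the set of the first $t$ terms of a sequence $K$.
``Bounded'' and $O(\cdot)$ refer to constants depending only on $d$. ``With high
probability'' refers to $n\to\infty$. We use the Chernoff--Hoeffding bounds freely.
Unless stated otherwise, they are applied to polynomially many events, each failing
with probability $e^{-\Omega(n)}$.
\end{nota}

\begin{nota}[\textbf{Tame families}]
Let $\Gamma\subseteq\Delta$ be complexes and $\cN=\Delta\setminus\Gamma$. We say that
$\Delta$ is obtained by \textit{attaching} $\cN$ to $\Gamma$. For a set $\sigma$, the
members of $\cN$ containing $\sigma$ span a subquotient of the simplicial chain
complex. We grade it by cardinality and denote its homology by $H_i(\cN,\sigma)$. Thus
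\[
 H_i(\Delta,\sigma)=\widetilde H_{i-|\sigma|-1}(\operatorname{link}_\Delta\sigma;k).
\]
We call $\cN$ \textit{tame} if its members have at most $d$ elements and
$H_i(\cN,\sigma)=0$ whenever $i>|\sigma|+r$, and also whenever $\sigma\ne\emptyset$
and $i\ne d$. By the long exact sequence, attaching a tame family to a tame complex
gives a tame complex. By Hochster's formula, a tame complex of dimension $d-1$ is
Buchsbaum and has $\operatorname{reg}k[\Delta]\le r$.

A \textit{step} of \textit{rank} $|Z|$ is an interval
$[Z,F]=\{G: Z\subseteq G\subseteq F\}$ with $|F|=d$ and $|Z|\le r$. It has homology
only for $F\setminus Z\subseteq\sigma\subseteq F$ and $i=d$, so it is tame.
\end{nota}

\begin{thm}[{Novik--Swartz \cite[\S3]{NS}}]\label{NS}
Let $A=k[\Delta]$ be Buchsbaum of dimension $d$, with $k$ infinite, and let $\Theta$
be a linear system of parameters. Then
$\dim_k(A/\Theta A)_i\ge\binom di\dim_k\widetilde H_{i-1}(\Delta;k)$ for $i\le d$.
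\end{thm}

\begin{thm}[Haxell \cite{Hx}]\label{Hax}
Suppose that the vertices of a graph of maximum degree at most $D\ge1$ are partitioned
into classes of size at least $2D$. Then some independent set meets every class.
\end{thm}

\begin{prop}\label{Lower}
If $A=k[\Delta]$ is Buchsbaum with invariants $c,d,q$, then
\[
 e(A)\ge\binom{c+r}{r}-\lfloor h_{c,d,q}\rfloor\binom{d-1}{r}.
\]
\end{prop}

\begin{proof}
We may assume that $k$ is infinite. Put $\beta_i=\dim_k\widetilde H_{i-1}(\Delta;k)$.
All $r$-sets are faces, so $\beta_i=0$ for $i<r$ and
$\dim_k(A/\Theta A)_i=\binom{c+i-1}{i}$ for $i\le r$. Theorem \ref{NS} in degrees
$i>r$ gives
\[
 e(A)=l(A/\Theta A)-\sum_{i<d}\binom{d-1}{i}\beta_i
 \ge\binom{c+r}{r}-\binom{d-1}{r}\beta_r,
\]
and in degree $r$ it gives $\beta_r\le h_{c,d,q}$.
\end{proof}

The case $q=2$ of Theorem \ref{Main} is \cite[Corollary 2.12]{TY}. From now on,
$r\ge2$ and $n$ is large.

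\section{Handles}

In this section we describe the pieces that carry homology.

\begin{defn}[\textbf{Systems and handles}]
A \textit{system} $\bA$ of length $j$ consists of pairwise disjoint vertex sets
$W_1,\dots,W_j$, called \textit{rows}, with the following data.
\begin{enumerate}
\item Each $W_i$ carries two sequences $A_i$, $A_i^*$ without repetitions, such that
$(A_i)_{\le t}\subseteq(A_i^*)_{\le t+1}$ for all $t$.
\item Each $W_i$ has a \textit{depth} $\delta_i\in\{1,2,\dots,\infty\}$, and
$\delta_{i+1}=1$ whenever $\delta_i<\infty$.
\end{enumerate}
For positive integers $x=(x_1,\dots,x_j)$, row $i$ is \textit{active} if
$x_l\le\delta_l$ for all $l<i$. Let $F_x$ be the union of the sets $(A_i^*)_{\le x_i}$
for the active rows and $(A_i)_{\le x_i}$ for the others. The sequences will always be
long enough. Let $\cx\bA_\nu$ be the complex spanned by the $F_x$ with
$\sum x_i=\nu$, and let $\cx\bA^\circ_\nu$ be the family of its faces that meet every
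row. We call $\cx\bA_d^\circ$ a \textit{$j$-handle}.

The system is \textit{plain} if $A_i^*=A_i$ for all $i$. A sequence $K$
\textit{marked} with a vertex $s$ is the row $K+s$ with $A=K$, $A^*=(s,K-s)$ and depth
$1$. Here $s$ may or may not lie in $K$.
\end{defn}

\begin{lemma}\label{Handle}
Let $\bA$ have length $j\le\nu$, and let $\bA-l$ be $\bA$ without row $l$.
\begin{enumerate}
\item $\cx\bA_{\nu}\subseteq\cx\bA_{\nu+1}$, and every face of $\cx\bA_\nu$ that misses
$W_l$ lies in $\cx{\bA-l}_{\nu-1}$.
\item $\cx\bA^\circ_\nu$ contains $\binom\nu j$ $j$-sets. The homology
$H_*(\cx\bA_\nu^\circ,\emptyset)$ is one-dimensional, and is spanned by any one of them.
\item If $\sigma\ne\emptyset$, then $H_i(\cx\bA_\nu^\circ,\sigma)=0$ unless
$i=\nu\le|\sigma|+j$.
\end{enumerate}
In particular, $j$-handles with $j\le r$ are tame. A $j$-handle can be attached to any
complex that contains every $\cx{\bA-l}_{d-1}$ and none of the $j$-sets of the handle.
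\end{lemma}

\begin{proof}
(1) For the first claim, increase $x_j$. Now delete $x_l$ from $x$. If this changes
the activity of no other row, then $F_x\setminus W_l\in\cx{\bA-l}_{\nu-x_l}$. Otherwise
$x_l>\delta_l$ and $\delta_{l+1}=1$. Increasing $x_{l+1}$ by one then gives a facet of
$\cx{\bA-l}_{\nu-x_l+1}$ containing $F_x\setminus W_l$, and $x_l\ge2$.

(2), (3) The case $j=1$ is clear, and we use induction. Write
$A_1^*=(z_1,z_2,\dots)$. For $1\le t\le\nu-j+1$ let $M_t=\cx{\bA-1}^\circ_{\nu-t}$ if
$t\le\delta_1$. If $t>\delta_1$, let $M_t$ be the same family for the plain system
$A_2,\dots,A_j$. As in (1), $M_{t+1}\subseteq M_t$. Filter $\cx\bA_\nu^\circ$ by the
last vertex $z_t$ in a face. The layers are
\begin{equation}\label{layers}
 \{Y\cup\{z_t\}\cup G:\ Y\subseteq z_{\le t-1},\ G\in M_t\}.
\end{equation}
This gives the number of $j$-sets. At $\sigma$, the layer $t$ has no homology unless
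$z_{\le t-1}\subseteq\sigma\cap W_1\subseteq z_{\le t}$. In that case its homology is
that of $(M_t,\sigma\setminus W_1)$, shifted by $t$. This proves (3) when
$\sigma\not\subseteq W_1$.

For $\sigma=\emptyset$ only $t=1$ contributes, so the homology is one-dimensional.
Order the vertices by rows. Every $j$-set is a cycle, and the boundary of a
$(j+1)$-set is a difference of two $j$-sets. So no single $j$-set is a boundary, and
(2) follows.

It remains to take $\sigma=z_{\le t}$ with $t\ge1$. If $t\le\nu-j$, the layers $t$ and
$t+1$ form the mapping cone of $M_{t+1}\subseteq M_t$, which is acyclic by (2). If
$t=\nu-j+1$, only one member contains $\sigma$, and it has $\nu$ elements.
\end{proof}

\begin{lemma}\label{Count}
Let $\Delta$ be built from $\{\emptyset\}$, or from the void complex, by attaching
steps and $j$-handles with $j\le r$. Suppose that $\Delta$ contains all $r$-subsets of
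its $n$ vertices, and that $w$ of the steps have rank $r$. Then $k[\Delta]$ is
Buchsbaum with $q$-linear resolution, and $h=\dim_kH^r_\frm(k[\Delta])$ satisfies
\[
 h=(-1)^r\sum_{G\in\Delta}(-1)^{|G|},\qquad h+\frac wb=h_{c,d,q}.
\]
In the first formula a step contributes $0$ and a $j$-handle contributes $(-1)^{r-j}$.
\end{lemma}

\begin{proof}
The complex is tame and has no non-face of size at most $r$. So the resolution is
$q$-linear, and the only reduced homology is $\widetilde H_{r-1}$. This gives the
first formula.

Write the Hilbert series with denominator $(1-t)^d$. The coefficient of $t^r$ in the
numerator is $\binom{c+r-1}{r}$. A step contributes $t^{|Z|}$ to the numerator, and
$\{\emptyset\}$ contributes $(1-t)^d$. By \eqref{layers}, a $j$-handle contributes
$t^j\sum_{\nu=j}^d\binom{\nu-1}{j-1}(1-t)^{d-\nu}$, whose coefficient of $t^r$ is
$(-1)^{r-j}b$. Hence $\binom{c+r-1}{r}=bh+w$.
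\end{proof}

\section{The base complex}

In this section we construct a complex $B$ that contains all $(r-1)$-sets and uses no
step of rank $r$.

\begin{nota}[\textbf{Blocks}]
Let $C_0=C_0(d)$ exceed the number of blocks in any one of the bounded constructions
below. Fix a tournament $\mathcal T$ such that, for any disjoint sets $U,U'$ of size at
most $C_0$, some node beats all of $U$ and is beaten by all of $U'$. A large random
tournament has this property; cf.\ \cite{Er1}.

Put $N=\lfloor n/(d|\mathcal T|)\rfloor$. Partition the vertices into linearly ordered
\textit{blocks} indexed by $\mathcal T\times\mathbb Z/N$. Boundedly many blocks have
size $d+1$, and the others have size $d$. The two coordinates of a block are its
\textit{type} and its \textit{index}. A block \textit{dominates} a set of blocks if its
type beats all their types. A \textit{chain} is a set of blocks $X_1,\dots,X_a$, each
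dominating the later ones.
\end{nota}

\begin{nota}[\textbf{Ports}]
By induction on $|J|\le d+1$, we declare certain nonempty sets $J$ of blocks
\textit{irreducible} and assign to each a block $P(J)$, its \textit{port}. Put
\[
 \ov J=J\cup\{P(J'):\ J'\subseteq J\text{ irreducible}\}.
\]
A block $K\in J$ is the \textit{top} of $J$ if it dominates $\ov{J-K}$. We call $J$
irreducible if it has no top and is not of the form $J_0+P(J_0)$. We then choose $P(J)$
so that it dominates $\ov{J'}$ for all $J'\subsetneq J$, and so that
\begin{equation}\label{index}
 \text{the index of $P(J)$ is the sum of the indices of the members of $J$.}
\end{equation}

The top of $J$ is the top of every subset containing it. Likewise $P(J_0)$ is the top
of $J'+P(J_0)$ for $J'\subsetneq J_0$. Hence $\ov{J_0+P(J_0)}=\ov{J_0}$, and
$J_0+P(J_0)$ has no top. By removing tops repeatedly, we write $J$ uniquely as
\[
 J=\{X_1,\dots,X_a\}\sqcup J^*,\qquad J^*=\emptyset,\ J_0\text{ or }J_0+P(J_0),
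\]
with $J_0$ irreducible. We call $J_0$ the \textit{core}; it is empty if $J^*$ is. The
remarks above show that adding or removing $P(J_0)$ changes neither the $X_i$ nor the
core. They also show that the core of a subset of $J$ is contained in the core of $J$.
\end{nota}

\begin{nota}[\textbf{Lines and cells}]
Let $G$ be a vertex set with $|G|\le d$. Decompose the set $J(G)$ of blocks that it
meets as above, and write $\ov G=\ov{J(G)}$. Let $J^+(G)$ be $J(G)$ together with the
port of its core, if the core is nonempty.

The last vertex of $G$ in $X_i$ is an \textit{end} of $G$. The \textit{line} of $G$ is
the sequence formed by the initial segments of $X_1,\dots,X_a$ up to these ends,
followed by the whole port if the core is nonempty. A term of the line outside $G$ is a
\textit{hole}. A vertex of $G$ on the line that is not an end is \textit{inner}. Let
$G_0$ be the part of $G$ in the core blocks, and put
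\[
 R(G)=G_0\cup\{\text{ends}\}\cup\{\text{inner vertices after the first hole}\}.
\]
We call $G$ \textit{clean} if it has no inner vertex. We call it \textit{free} if
every inner vertex is preceded by at least $m$ holes.

The \textit{weight} of $G$ is $|G_0|$ plus the length of the line. We call $G$
\textit{light} if its weight is at most $d$, and \textit{heavy} otherwise. The nonempty
light sets are exactly the members of the plain handles on chains.

For heavy $G$, let $F(G)$ be $G$ together with its first $d-|G|$ holes. It has the same
line as $G$, and $R(F(G))\subseteq R(G)$. For a heavy $d$-set $F$ we have $F(G)=F$ if and
only if $R(F)\subseteq G\subseteq F$. So the heavy sets are partitioned into
\textit{cells} $[R(F),F]$, of \textit{rank} $|R(F)|$. We order the cells
lexicographically by the size of the core, the weight, and the sum of the positions of
the elements of $R(F)$ on the line, breaking ties arbitrarily. For light $G$, let $F(G)$
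be the set of terms of the line.
\end{nota}

\begin{lemma}\label{Ridge}
Let $F$ be a heavy $d$-set, $s\in R(F)$ and $G=F-s$. Then $R(G)\subseteq R(F)-s$, except
that $G$ may have one new end $s'\notin R(F)$. This can happen only if
\begin{enumerate}
\item[(i)] $s$ is an end and $s'$ lies in the same block, or
\item[(ii)] $s$ lies in a core block and $s'$ is the last vertex of $F$ in the port.
\end{enumerate}
If $s$ is inner, then $G$ has the same core, line and weight as $F$. Otherwise it has a
smaller core, or the same core and smaller weight. Thus $G$ is light or lies in an
earlier cell.
\end{lemma}

\begin{proof}
If $s$ is inner, or lies in a core block that still meets $G$, then the line and the
first hole do not change. If $s$ is an end, its segment is shortened or deleted, and no
hole is created. Finally, let $s$ be the only vertex of $F$ in a core block. The line of
$G$ begins with the old segments, followed by a segment of the old port if $G$ meets it.
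This part has no new hole, and all other vertices of $G$ lie in $F_0\subseteq R(F)$.
\end{proof}

\begin{nota}[\textbf{Construction of $B$}]
Let $[Z,F(Z)]$ be a cell of rank $r-1$. Then $F(Z)\setminus Z$ consists of the first $m$
holes of $Z$; let $y$ be the last of them. An \textit{option} for $Z$ is a set $F(Z+w)$,
where $w$ is a hole of $Z$ preceding all inner vertices of $Z$. It equals $F(Z)$ or
$F(Z)-y+w$. Choose one option for each $Z$, uniformly and independently.

Starting from $\{\emptyset\}$, attach the plain handles on all chains of length
$1,\dots,r-1$, in this order. Then go through the cells $[Z,F(Z)]$ of rank at most $r-1$
in order. If the rank is $r-1$, the chosen option is $F'$, and all $F'-s$ with $s\in Z$
are already present, attach $[Z,F']$. Otherwise attach $[Z,F(Z)]$. Let $B$ be the result.
\end{nota}

For a set $Q$ that is not clean, let $Q^-$ be $Q$ without its first inner vertex.

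\begin{lemma}\label{Base}
All these attachments are possible, and the following hold.
\begin{enumerate}
\item If $|G|<d$ and $|R(G)|<r$, then $G\in B$. If $G$ is heavy, it is present as soon as
its cell has been treated.
\item If a free $r$-set $Q$ lies in $B$, then $Q$ is not clean and $F(Q)$ is the option
chosen for $Q^-$.
\item If an $r$-set $Q\notin B$ is not clean, then $Q^-$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), a light $G$ meets fewer than $r$ blocks. If $G$ is heavy, its cell has rank less
than $r$. If the rank is $r-1$, then $Z=R(G)$, so $G\setminus Z$ precedes the first hole of
$G$. Then $y\notin G$, and $G$ lies in every option.

By (1) and Lemma \ref{Ridge}, all $F(Z)-s$ with $s\in Z$ are present when $Z$ is treated.
The set $Z$ is not, since faces attached outside their own cell have at least $r$
elements. So the attachments are possible.

As $d-r=m-1$, an $r$-set is free exactly when it is light and meets $r$ blocks, or is the
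least member of a cell of rank $r$. This gives (2). An $r$-set outside $B$ is either free
or of the form $Z+y$. In the second case $Q^-=Z$ is free, so (3) follows.
\end{proof}

Let $\mathcal J$ be a set of at most $C_0$ blocks, and let $K$ be a block of size $d$
dominating $\mathcal J$. A \textit{prescription} on $K$ specifies the options of some sets
$Z\subseteq K\cup\bigcup\mathcal J$ that meet $K$, in terms of positions in $K$. It is
satisfied with probability bounded below, independently for different $K$. So we can fix
the options, and a constant $\gamma_0=\gamma_0(d)>0$, such that
\begin{equation}\label{ext}
 \text{every prescription is satisfied by at least $\gamma_0n$ blocks $K$.}
\end{equation}

\section{Creating boundaries by handles}

\begin{defn}[\textbf{Frames}]
A \textit{frame} $(T,E)$ consists of a vertex set $T$ and a nonempty chain $E$ whose
members dominate $\ov T$, with $|T|+|E|=r$. The \textit{sets of the frame} are the
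$r$-sets obtained from $T$ by adding one vertex from each block of $E$. Let $[T;E]$ be the
complex spanned by the $(d-1)$-sets $T\cup\bigcup_{K\in E}K_{\le x_K}$ with all $x_K\ge1$.
The frame is \textit{vacant} if $T$ is free and none of its sets lies in $B$.
\end{defn}

The line of a set of the frame consists of segments of the blocks of $E$, followed by the
line of $T$. By Lemma \ref{Base}(2), a frame with $T$ clean is vacant. Our task is to make
$[T;E]$ a subcomplex. If $T$ is not clean, the options can do this.

\begin{lemma}\label{Option}
Let $(T,E)$ be a frame, and let $T$ have first inner vertex $w$. Let $\cS(T,E)$ consist of
the sets obtained from the sets of the frame by moving any of the ends that precede $w$
backwards within their blocks. Suppose that, for every $Q\in\cS(T,E)$ such that $Q^-$ is
the least member of a cell, the option chosen for $Q^-$ is $F(Q)$. Then $[T;E]\subseteq B$.
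\end{lemma}

\begin{proof}
Every face of $[T;E]$ lies in $F(Q)$ for some set $Q$ of the frame. We show by induction on
the weight that $F(Q)$ is attached together with $Q^-$, for all $Q\in\cS(T,E)$.

If fewer than $m$ holes of $Q$ precede $w$, then $F(Q)=F(Q^-)$, and the claim is clear.
Otherwise $Z=Q^-$ is the least member of a cell, and $R(F(Q))=Q$. We must show that
$G=F(Q)-s$ is present before $Z$ is treated, for each $s\in Z$.

Suppose that $R(G)\subseteq Q-s$. By Lemma \ref{Ridge}, $G$ is light or its cell precedes
that of $Z$. For inner $s$ this uses that $w$ precedes $s$. So Lemma \ref{Base}(1) applies.

Otherwise $G$ has a new end $s'\notin Q$, which precedes $w$. This excludes case (ii) of
Lemma \ref{Ridge}. In case (i) it shows that the block of $s$ precedes the block of $w$.
Then $Q'=Q-s+s'$ lies in $\cS(T,E)$ and has smaller weight, and $G\subseteq F(Q')$.
\end{proof}

A vertex $u\in T$ is \textit{admissible} if it is the first inner vertex of $T$, or if $T$
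and $T-u$ are both clean. A set $T$ is \textit{generic} if no $u\in T$ lies in a block of
$\ov{T-u}$. Generic sets are clean and meet each block at most once. Their subsets are
generic, and so are the sets of a frame with generic $T$. By \eqref{index}, if $T$ is
generic and $|T|<r$, then $T+w$ is generic for all but $O(1)$ vertices $w$.

\begin{lemma}\label{Adm}
Every $T$ with $1\le|T|\le r$ has an admissible vertex $u$. If $T$ is not generic, $u$ can
be taken in a block of $\ov{T-u}$. If $T$ is free, or is an $r$-set outside $B$, then $T-u$
is free for every admissible $u$.
\end{lemma}

\begin{proof}
The last claim follows from the definitions and Lemma \ref{Base}(3). For the others we may
assume that $T$ is clean. If $T$ has two vertices in one block, this is a core block, and
either vertex will do. If every $T-s$ is clean, every vertex is admissible.

Otherwise choose, among the sets $T-s$ that are not clean, one with largest core $J_0$. Its
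inner vertex $u$ is the only vertex of $T$ in $P(J_0)$. The set $T-s-u$ has core $J_0$, so
the core of $T-u$ contains $J_0$. If $T-u$ were not clean, its core would equal $J_0$ and it
would meet $P(J_0)$, which is false. So $u$ is as required.
\end{proof}

\begin{lemma}\label{Presc}
Let $u\in T$ be admissible, with $T-u$ free. Let $E$ be a chain with top $K$ whose members
dominate $\ov T$, and let $|T|+|E|=r+1$. Call the frames
\[
 (T-s,E)\quad(s\in T-u),\qquad (T,E-L)\quad(L\in E-K)
\]
the \emph{sides} of $(T,u,E)$. There is a prescription on $K$ which guarantees that
$(T-u,E)$ is vacant, and that $[T';E']\subseteq B$ for every side $(T',E')$ with $T'$ not
clean.

If $T$ is clean and we consider only the sides $(T-s,E)$, it suffices that the members of
$E$ dominate every $\ov{T-s}$.
\end{lemma}

\begin{proof}
We impose the conditions of Lemma \ref{Option} for all sides that are not clean. They are
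consistent if $Q^-$ determines the side. The blocks of $E$ met by $Q^-$ determine $L$.

So suppose that $Q^-={Q'}^-$ with $Q\in\cS(T-s,E)$, $Q'\in\cS(T-s',E)$ and $s\ne s'$. Then
$J^+(T-s)=J^+(T-s')$. If each of $s,s'$ were alone in its block, both blocks would be the
common port, which is impossible. Hence both sets equal $J^+(T)$. Therefore $T$ is not
clean, $u$ is its first inner vertex, and neither $s$ nor $s'$ precedes $u$ on the line.

If $u$ is inner in both $T-s$ and $T-s'$, then $Q^-=Q-u$ contains $s'$ and ${Q'}^-$ does
not. Otherwise, say, $s$ is an end and the only vertex of $T$ after $u$ in its block. Then
${Q'}^-=Q'-u$ contains $s$, while $Q$ has no vertex after $u$ in this block. Both cases are
contradictions.

Let $W$ be a set of $(T-u,E)$. It is free. If it is clean, then $W\notin B$. Otherwise $u$
is inner and $J^+(T-u)=J^+(T)$. By the discussion above, each of our sets $Q$ with
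$J^+(Q)=J^+(W)$ contains $u$ or lacks the end that follows $u$. So $Q\ne W$, and $F(W)$ has
not been prescribed for $W^-$. If nothing has been prescribed for $W^-$, prescribe
$F(W^-)$. Then $W\notin B$ by Lemma \ref{Base}(2).
\end{proof}

The next proposition is the main construction.

\begin{prop}\label{Gadget}
Let $(T,E)$ be vacant, with $T\ne\emptyset$. There is a bounded sequence of $r$-handles,
called a \emph{gadget} for $(T,E)$, that can be attached to $B$ in turn. It depends on
boundedly many \emph{auxiliary} blocks, chosen successively. Each is required only to
dominate $\ov T$, $E$ and the earlier ones, and to satisfy a prescription, which is empty if
$T$ is generic. Moreover:
\begin{enumerate}
\item The rows of the last handle are auxiliary blocks marked with the vertices of $T$,
followed by the blocks of $E$. In particular, $[T;E]$ becomes a subcomplex.
\item Every $r$-set of the gadget is a set of $(T,E)$ or meets an auxiliary block.
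\item Every $r$-set of the gadget is a set of a frame obtained from $(T,E)$ by boundedly many
changes of two kinds. Given $(T',E')$, one either replaces a member of $T'$ or $E'$ by an
auxiliary block not introduced before, or replaces $s\in T'$ by the block of $s$ or by
$P(J(T'))$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $j=|T|$. By Lemma \ref{Adm} there are free sets
$T=T_j\supset\dots\supset T_0=\emptyset$ with $T_{i-1}=T_i-s_i$ and $s_i$ admissible in
$T_i$. If $T$ is clean and has an end, we take $s_j$ to be its first end.

Choose auxiliary blocks $K_j,\dots,K_1$ in this order, and put
$E_i=E\cup\{K_i,\dots,K_j\}$. We require $K_i$ to satisfy the prescription of Lemma
\ref{Presc} for $(T_i,s_i,E_i)$. Let $\bA$ consist of $K_1,\dots,K_j$, marked with
$s_1,\dots,s_j$, followed by the blocks of $E$ with $A^*=A$ and depth $1$. Each $r$-set of
its handle is a set of $(T,E)$ or of some $(T_{i-1},E_i)$. These frames are vacant.

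Consider a facet $F_x$ of some $\cx{\bA-l}_{d-1}$. If $x_i=1$ for every marked row, then
$|R(F_x)|<r$, so $F_x\in B$. Otherwise let $i$ be the first marked row with $x_i\ge2$. Then
$F_x\in[T';E']$ for a side $(T',E')$ of $(T_i,s_i,E_i)$. If $T'$ is not clean, this complex
lies in $B$. If $T'$ is clean and $|T'|<j$, we first attach a gadget for $(T',E')$, with new
auxiliary blocks.

There remain the sides $(T,E')$ with $T$ clean, where $E'=E_j-L$ and $L\in E$. For each of
them we repeat the construction with $E'$ in place of $E$ and with new blocks in place of
$K_1,\dots,K_{j-1}$. In place of $K_j$ we use the first block $X$ on the line of $T$. This is
either the block of $s_j$ or the port $P(J(T))$. In both cases $(T_{j-1},E'+X)$ is a frame
with $T_{j-1}$ clean, so it is vacant. The facets with $i<j$, and those with all marked
$x_i=1$, are treated as before.

Consider the facets with $i=j$. If $s_j\in X$, or if $X$ is the port and a block of $E'$ is
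omitted, then $R(F_x)$ has at most one vertex in each remaining row. So $F_x\in B$. In the
remaining case $X$ is the port and $F_x\in[T-s;E'+X]$ with $s\ne s_j$. If $T-s$ is clean we
use induction. Otherwise we add to the prescription on $K_j$ the one given by the last
sentence of Lemma \ref{Presc}. It concerns sets that miss exactly the block $L$ of $E$, so
it is consistent with the others.

Finally, no $r$-set is used twice. The sets of different sides of one handle are distinct,
and they differ from the $r$-sets of that handle because they miss a row. Apart from these,
the $r$-sets used for a side meet auxiliary blocks belonging to that side, or are sets of
some $(T-s,E'+X)$. The latter meet $K_j$, miss $K_1,\dots,K_{j-1}$, and miss exactly the
block $L$ of $E$. So they occur only for the side $(T,E')$. Properties (1)--(3) can be read
off from the construction.
\end{proof}

By adding unused blocks, we may assume that all gadgets have the same number $a$ of auxiliary
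blocks. By \eqref{ext}, a vacant frame has at least $(\gamma_0n)^a$ gadgets.

\begin{cor}\label{Load}
A given $r$-set occurs in $O(n^a)$ gadgets, counted over all frames.
\end{cor}

\begin{proof}
It is a set of $O(1)$ frames. Undo the changes in Proposition \ref{Gadget}(3). A change of
the first kind can be undone in $O(n)$ ways, and it determines one auxiliary block. A change
of the second kind can be undone in $O(1)$ ways, by \eqref{index}.
\end{proof}

\section{An approximate packing}

In this section we create handles on arbitrary generic vertices, at negligible cost.

\begin{nota}[\textbf{Scaffolds}]
Let $v_1,\dots,v_{rm}$ be distinct vertices, all of whose $r$-subsets $Q$ are generic. Cut
this sequence into consecutive sequences $V_1,\dots,V_r$ of length $m$. Choose blocks
$K_1,\dots,K_{rm}$, each dominating the earlier ones and every $\ov Q$. Let $\bA$ be the
system of the $K_i$ marked with the $v_i$. For all $i_1<\dots<i_{r-1}$ and $1\le l<r$, attach
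a gadget for the frame
\[
 (\{v_{i_1},\dots,v_{i_l}\},\{K_{i_l},\dots,K_{i_{r-1}}\}),
\]
using distinct auxiliary blocks. Looking at the first row with $x_i\ge2$, we see:
\begin{itemize}
\item[$(*)$] $\cx{\bA'}_{d-1}$ is present for every subsystem $\bA'$ of length $r-1$, and no
$r$-set attached so far meets $r$ rows.
\end{itemize}

We now merge rows while preserving $(*)$. At each stage the system starts with some finished
rows of depth $\infty$. Next comes a row $W$ of depth $\delta<m$ with
$A^*=(v_{i+1},\dots,v_{i+\delta},K_{i+\delta})$. The untouched marked rows follow; let $W'$
be the first of them. Attach the handle of every subsystem of length $r$ containing $W$ and
$W'$. This is possible by $(*)$, since its $r$-sets are generic and so lie outside $B$. Then
replace $W,W'$ by the row $W\cup W'$ of depth $\delta+1$, with
\[
 A=A^*=(v_{i+1},\dots,v_{i+\delta+1},K_{i+\delta+1}).
\]
Consider a facet of a new complex $\cx{\bA'}_{d-1}$ that takes $t$ terms from this row. If
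$t\le\delta$, it is an old facet. If $t>\delta$, it lies in a handle just attached, with
$\delta$ terms from $W$ and $t-\delta$ from $W'$. The activity of the later rows agrees in
both cases. So $(*)$ persists.

No facet takes more than $m$ terms from a row. Hence, when the depth reaches $m$, we may
change it to $\infty$ and pass to the next row. In the end the boundary of the plain handle on
$V_1,\dots,V_r$ is present.

We call the attached handles a \textit{scaffold}, and this last plain handle its
\textit{target}. All $r$-sets involved are generic. Each gadget and each merging handle
\textit{belongs} to a proper subset $I$ of $\{1,\dots,r\}$, which records the sequences $V_i$
whose rows it involves. It relies only on $B$ and on handles belonging to subsets of $I$.
\end{nota}

\begin{prop}\label{Pack}
Fix $\eta>0$. Reserve each set of $r$ blocks independently with probability $\eta$, and call
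an $r$-set $Q$ reserved if $J(Q)$ is. With high probability the following holds. To any
complex $\Delta\supseteq B$ with no reserved generic $r$-set, one can attach $r$-handles so
that only $O(\eta n^r)$ generic $r$-sets are missing. These handles rely only on $B$ and on
each other.
\end{prop}

\begin{proof}
Let $\rho$ be the indicator function of the reserved $r$-sets. With high probability:
\begin{enumerate}
\item[(a)] There are $O(\eta n^r)$ reserved $r$-sets.
\item[(b)] For each set $\mathcal J$ of at most $C_0$ blocks, a proportion of all blocks $K$,
bounded below in terms of $\eta$ and $d$, dominate $\mathcal J$ and are such that every
$r$-subset of $\mathcal J+K$ containing $K$ is reserved.
\item[(c)] $\bigl|\sum_{x}(\rho(x)-\eta)f_1(x)\cdots f_r(x)\bigr|\le n^{r-1/3}$ for all
$\{0,1\}$-valued functions $f_i$ on $r$-tuples of vertices such that $f_i$ does not depend on
$x_i$.
\end{enumerate}
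For (c), there are $2^{rn^{r-1}}$ choices of the $f_i$, and each fails with probability
$\exp(-\Omega(n^{r-2/3}))$.

We proceed in rounds. Let $\mathcal G$ be the family of missing generic $r$-sets that are not
reserved. By (a), we may stop when $|\mathcal G|<\eta n^r$.

A scaffold is determined by boundedly many variables: the $v_i$, the $K_i$ and the auxiliary
blocks. Choose their values uniformly and independently. By H\"older's inequality, as in
\cite{Er2}, all transversals of $V_1,\dots,V_r$ lie in $\mathcal G$ with probability at least
$\eta^{m^r}$. Require also that each of the other $r$-subsets of $\{v_1,\dots,v_{rm}\}$ be
reserved. No other condition involves all $r$ variables of such a subset. So, by (c), each
requirement multiplies the probability by $\eta$, up to $o(1)$. Genericity fails with
probability $O(1/n)$. Now choose the blocks by (b). We obtain $\kappa=\kappa(\eta,d)>0$ such
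that, with probability at least $3\kappa$, we get a scaffold whose $r$-sets are all reserved
and whose target has all its $r$-sets in $\mathcal G$.

By Corollary \ref{Load}, a given $r$-set occurs in the scaffold with probability $O(n^{-r})$.
So there is $\lambda=\lambda(\kappa,d)>0$ with the following property. As long as at most
$\lambda n^r$ reserved sets have been used, with probability at least $2\kappa$ the scaffold
also avoids them. Call such a scaffold \textit{valid}.

Let $M$ be a large constant. Assign each $v_i$ and $K_i$ to the index of its sequence $V_l$,
and each auxiliary block to the set $I$ of its gadget. For a variable assigned to $I$, take
independent copies indexed by $\{1,\dots,M\}^I$. Each point of $\{1,\dots,M\}^r$ then selects
one copy of every variable. With probability $1-o(1)$, the blocks of all copies are distinct,
and differ from all ports determined by the vertex variables. So there is such an outcome with
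at least $\kappa M^r$ valid scaffolds.

Attach these scaffolds and their targets. A handle belonging to $I$ depends only on the
coordinates in $I$, and we attach it only once. Each of its $r$-sets determines $I$ and these
coordinates, because it meets one of the handle's own auxiliary blocks or meets all the rows
involved. Hence no $r$-set is used twice. The round uses only $O(M^{r-1})$ reserved sets.

There are at most $n^r/(\kappa M^r)$ rounds. Together they use $O(n^r/(\kappa M))$ reserved
sets, which is less than $\lambda n^r$ for large $M$.
\end{proof}

\section{Rings with prescribed homology}

We first treat small values of $h$.

\begin{lemma}\label{Small}
The assertion of Theorem \ref{Main} holds for
$0\le h\le\binom{\lfloor n/d\rfloor-2}{r}$.
\end{lemma}

\begin{proof}
For this proof only, split the vertices into sequences $X_1,\dots,X_{\lfloor n/d\rfloor-2}$
of length $d$ and one further sequence $D$. Let the line of any set consist of its segments in
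the $X_i$, in order, followed by all of $D$. Every set is now heavy, there is no core, and the
proof of Lemma \ref{Ridge} applies. So the cells of rank at most $r$ can be attached in order,
as steps, and they cover all $r$-sets.

Choose $h$ collections of $r$ of the $X_i$. For each, consider the cells that meet all $r$
sequences and whose segments have total length at most $d$. Replace them by the plain handle on
these sequences, attached just before the cells of weight greater than $d+|D|$. This discards
only faces that meet $D$ and all $r$ sequences. No such face is an $r$-set or lies in the
facet of a remaining cell. Lemma \ref{Count} finishes the proof.
\end{proof}

\begin{thm}\label{Main}
Let $2\le q\le d$ and $c\ge c_0(d)$. For every integer $0\le h\le h_{c,d,q}$ there is a
complex $\Delta$ such that, over every field, $k[\Delta]$ is Buchsbaum of dimension $d$ and
codimension $c$, has $q$-linear resolution, and satisfies
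$\dim_kH_\frm^{q-1}(k[\Delta])=h$.
\end{thm}

\begin{proof}
Choose constants $\varepsilon,\zeta,\theta,\eta$ in this order, each sufficiently small in
terms of $d$ and the previous ones.

\smallskip\noindent\textbf{Step 1: random choices.}
Colour the sets of at most $r$ blocks independently. Each is \textit{open} with probability
$1/2$. A set of exactly $r$ blocks is \textit{switching}, \textit{spare} or \textit{reserved}
with probability $\zeta$, $\theta$ or $\eta$. The colours are exclusive. Each switching set
also gets a uniformly random distinguished block.

A \textit{request at $S$} is a vacant frame $(S,\{K\})$. Independently, label each request
\textit{fixed} or \textit{mobile}, with probability $\varepsilon$ each. We keep the label only
if $J(S)+K$ is open. Different requests have no set in common, since $K$ is the top block of
each set.

We fix an outcome for which Proposition \ref{Pack} and all the Chernoff estimates below hold.

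\smallskip\noindent\textbf{Step 2: disjoint gadgets.}
Call an $r$-set of a gadget \textit{internal} if it meets an auxiliary block. For a request
$\omega$, let $\pi(\omega,Q)$ be the proportion of its gadgets in which $Q$ is internal. By
Proposition \ref{Gadget} and Corollary \ref{Load},
\[
 \pi(\omega,Q)=O(1/n),\qquad \sum_Q\pi(\omega,Q)=O(1),\qquad \sum_\omega\pi(\omega,Q)=O(1).
\]
Call $Q$ \textit{forbidden} if it is a set of a labelled request, or if $J(Q)$ is switching,
spare or reserved. By Chernoff's bound, the first sum restricted to forbidden $Q$ is
$O(\varepsilon)$, and so is the second sum restricted to labelled $\omega$. Also there are
$O(\varepsilon n)$ labelled requests at each $S$.

Thus each labelled request has at least $(\gamma_0n)^a/2$ gadgets with no forbidden internal
set. Join two such gadgets of different requests if they share an $r$-set, or if the requests
are at the same $S$ and the gadgets share an auxiliary block. This graph has maximum degree
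$O(\varepsilon n^a)$. By Theorem \ref{Hax}, we can choose pairwise non-adjacent gadgets for all
labelled requests. Attach them to $B$, those of the fixed requests first.

\smallskip\noindent\textbf{Step 3: corners.}
Let $(S,\{K\})$ be mobile, and let $z$ be the $m$th vertex of $K$. In the last handle of the
gadget, $z$ lies only in the facet $S\cup K_{\le m}$ and only in the $r$-set $S+z$. We call
$S+z$ the \textit{corner}.

The request \textit{accepts} a vertex $u\notin S$ if $u$ lies neither in $K$ nor in one of its
auxiliary blocks, and every set $(S-s+u)\cup K_{\le m-1}$ with $s\in S$ lies in $B$ or in the
gadget of a fixed request. If moreover $S+u$ is missing, we may replace $z$ by $u$ in the last
handle. The result is again a handle whose boundary is present, and its corner is $S+u$. No
other handle relies on it, so corners may be changed at any later time.

There is $\gamma=\gamma(\varepsilon,d)>0$ with the following properties.
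\begin{enumerate}
\item[(A)] If $Q\notin B$ is an $r$-set and $u\in Q$ is admissible, then at least $\gamma n$
mobile requests at $Q-u$ accept $u$. We may also require their blocks to dominate one further
given block.
\item[(B)] Let $S$ be generic, and let $(S,\{K_1\})$, $(S,\{K_3\})$ be mobile, with $K_1$,
$K_3$ of different types. Write $z_i$ for the $m$th vertex of $K_i$. Then at least $\gamma n$
mobile requests $(S,\{K_2\})$ accept $z_1$ and are such that $(S,\{K_3\})$ accepts $z_2$.
\end{enumerate}
For (A), take $K$ satisfying the prescription of Lemma \ref{Presc} for $(Q,u,\{K\})$. By
\eqref{ext} there are $\gamma_0n$ choices. We need $(Q-u,\{K\})$ to be mobile and the clean
sides to be fixed. For (B), take $K_2$ dominating $\ov S+K_1$ and dominated by $K_3$. We need
$(S,\{K_2\})$ to be mobile, and all $(S-s+z_1,\{K_2\})$ and $(S-s+z_2,\{K_3\})$ to be fixed.
In both cases these events have probability bounded below in terms of $\varepsilon$ and $d$,
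and are independent for different choices of the block. By Step 2, the conditions on auxiliary
blocks exclude only $O(1)$ choices.

\smallskip\noindent\textbf{Step 4: preparing the corners.}
A \textit{switch} is a generic $r$-set $Q$ with $J(Q)$ switching. Let $S(Q)$ be $Q$ without its
vertex in the distinguished block. A \textit{spare handle} is the plain $r$-handle on a spare
chain, and its $r$-sets are \textit{spare sets}. For these let $S(Q)$ be any $(r-1)$-subset.
There are $\Omega(\theta n^r)$ spare handles, and for $0\le i<r$ each $i$-set lies in
$O(\theta n^{r-i})$ spare sets.

All switches and spare sets are missing, and each $(r-1)$-set lies in $O(\zeta n)$ of them. By
(A), we can make every such $Q$ the corner of its own mobile request at $S(Q)$.

Next, as long as some non-generic $r$-set $Q$ is missing, take an admissible $u$ in a block of
$\ov{Q-u}$, by Lemma \ref{Adm}. Make $Q$ the corner of an unchanged mobile request at $Q-u$.
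Each $Q$ is treated at most once, and each $(r-1)$-set occurs as $Q-u$ only $O(1)$ times. So
(A) always applies, and the process stops.

Now all missing $r$-sets are generic, and we have attached $O(\varepsilon n^r)$ handles in all.

\smallskip\noindent\textbf{Step 5: packing.}
Apply Proposition \ref{Pack}, and let $\mathcal L$ be the family of $r$-sets still missing.
They are generic, and $|\mathcal L|=O(\eta n^r)$.

We can order each member of $\mathcal L$ so that, for $0\le i<r$, at most $\theta n^{r-i}$
members begin with any given $i$ vertices. Indeed, if a family has $\alpha n^r$ members, at
most $r\sqrt\alpha\,n$ vertices have degree above $\sqrt\alpha\,n^{r-1}$. Begin each member
with a vertex of smaller degree if possible. Then each vertex comes first
$O(\sqrt\alpha\,n^{r-1})$ times, and we repeat the argument in its link.

\smallskip\noindent\textbf{Step 6: absorbing.}
Let $0\le p\le|\mathcal L|/b$ be an integer. We show that, after changing corners, $p$ spare
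handles can be attached. Choose $\mathcal L'\subseteq\mathcal L$ with $pb$ members, and let
$\mathcal L''$ be the family of $r$-sets of $p$ spare handles. Form a digraph on
$\mathcal L'$, $\mathcal L''$ and the switches, with an arc $Q\to Q'$ whenever
$Q'\notin\mathcal L'$ and $S(Q')\subseteq Q\neq Q'$.

Pair off $\mathcal L'$ with $\mathcal L''$. Let $(x_1,\dots,x_r)$ be paired with
$Q''=(y_1,\dots,y_r)$, ordered so that $S(Q'')=Q''-y_r$. Consider the sequences
\[
 \{x_1,\dots,x_{r-i},w_1,\dots,w_i\}\ \ (0\le i\le r),\qquad
 \{w_{i+1},\dots,w_r,y_1,\dots,y_i\}\ \ (1\le i\le r).
\]
Choose $w_1,\dots,w_r$ one at a time and apply Chernoff's bound. We find that at least
$\gamma'n^r$ of these sequences are paths whose interior members are switches, where
$\gamma'=\gamma'(\zeta,d)>0$. Spread a weight $1$ evenly over these paths.

By the degree bounds of Steps 4 and 5, the total weight through a switch is
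$O(\theta/\gamma')\le1$. Every other node carries weight $1$. So a set meeting all paths from
$\mathcal L'$ to $\mathcal L''$ has at least $pb$ members. By Menger's theorem there are $pb$
disjoint such paths.

We follow each path arc by arc. Suppose that $Q=S+u$ is missing, and that the next set $Q'$ is
the corner of $(S,\{K_3\})$. By (A) and (B), choose unchanged mobile requests $(S,\{K_1\})$ and
$(S,\{K_2\})$ such that the requests with blocks $K_1,K_2,K_3$ accept $u,z_1,z_2$,
respectively. Give them the corners $S+u$, $S+z_1$, $S+z_2$. Then $Q$ is present, $Q'$ is
missing, and no other $r$-set changes its status. Each $Q'$ is treated at most once, so only
$O(\zeta n)<\gamma n$ requests at $S$ are ever changed. Hence these choices are possible.

In the end the sets of $\mathcal L'$ are present and those of $\mathcal L''$ are missing. We
attach the $p$ spare handles, whose boundaries lie in $B$.

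\smallskip\noindent\textbf{Step 7: conclusion.}
Stop after Step 4, or after any single handle of Step 5, or after Step 6 for any $p$. Every
missing $r$-set $Q$ is generic. By (A), there is a block $K$ such that $F=Q\cup K_{\le m-1}$
has all its subsets $F-s$, $s\in Q$, present. Attach the step $[Q,F]$ for each $Q$.

Lemma \ref{Count} applies to the resulting complex. If we stop after Step 4, then
$h=O(\varepsilon n^r)$. Each further handle raises $h$ by one. For
$p=\lfloor|\mathcal L|/b\rfloor$ fewer than $b$ steps of rank $r$ are used, so
$h=\lfloor h_{c,d,q}\rfloor$. Thus we obtain every value from $O(\varepsilon n^r)$ to
$\lfloor h_{c,d,q}\rfloor$, and Lemma \ref{Small} supplies the smaller ones. None of the
constructions depends on $k$.
\end{proof}

\begin{cor}\label{Min}
Let $2\le q\le d$ and $c\ge c_0(d)$. The least multiplicity of a Buchsbaum Stanley--Reisner
ring of codimension $c$, dimension $d$ and initial degree $q$ is
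\[
 \frac{c+d}{d}\binom{c+q-2}{q-2}
 +\bigl(h_{c,d,q}-\lfloor h_{c,d,q}\rfloor\bigr)\binom{d-1}{q-1}.
\]
In particular, such a ring with minimal multiplicity of type $q$ exists if and only if
$\binom d{q-1}$ divides $\binom{c+q-2}{q-1}$.
\end{cor}

\begin{proof}
Since
\[
 \binom{c+r}{r}-h_{c,d,q}\binom{d-1}{r}=\frac{c+d}{d}\binom{c+r-1}{r-1},
\]
the stated number is the lower bound of Proposition \ref{Lower}. A Buchsbaum Stanley--Reisner
ring with $q$-linear resolution has multiplicity $\binom{c+r}{r}-h\binom{d-1}{r}$, by
\cite[Proposition 2.4]{TY}. Apply Theorem \ref{Main} with $h=\lfloor h_{c,d,q}\rfloor$.
\end{proof}

Alexander duality, in the form of \cite[Theorem 4.5]{TY}, now gives the following.

\begin{cor}
Let $2\le q\le d$ and $c\ge c_0(d)$, and suppose that $h_{c,d,q}$ is an integer. Then there is
a Cohen--Macaulay Stanley--Reisner ring in $c+d$ variables whose resolution is pure, with
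degrees $0,c,c+1,\dots,c+q-2,c+d$.
\end{cor}

\end{document}
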